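\documentclass[12pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Obvious Strategyproofness and Sequential Barter\\with Lurkers: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{BG} showed that the Pareto optimal house matching rules with an obviously strategyproof implementation are those given by \emph{sequential barter with lurkers}. We give a shorter, self-contained proof, which needs no revelation principle and no transformation of game trees. Beyond ordinary strategyproofness, the necessity argument uses one consequence of obvious dominance: at every stage, some house that some agent may still want is either guaranteed to her or out of her reach. We use this fact to build the mechanism one step at a time. The proof covers bossy rules and any number of surplus houses.
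\end{abstract}

\section{Introduction}

An agent benefits from having a dominant strategy only if she can recognize it. \citet{Li} calls a strategy \textbf{obviously dominant} if, wherever the agent might depart from it, the worst result of keeping to it is at least as good as the best result of departing. A rule that can be implemented in such strategies is \textbf{OSP-implementable}.

Suppose, for example, that an agent is offered a house and declines it in the hope of a better one. Declining is obviously dominant only if she cannot end up with something worse. Every offer is thus a promise, and a mechanism must be able to keep all of its promises together. \citet{BG} determined how a Pareto optimal mechanism can do so. At most two agents collect offers at a time. In addition there may be any number of \textbf{lurkers}, each of whom has declined all but one of the houses available to her. This is the most involved result of their paper, and it is the one that we reprove. We do not treat their results on single peaked preferences and auctions, or their informal extension to outside options.

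The original proof of necessity first brings an arbitrary mechanism into a normal form, through five transformations of its game tree. It then studies that tree in twelve lemmas, one of which excludes a third trader in seven cases. We work with the rule itself, on the set of profiles that are consistent with the offers declined so far. On such a set, we can always either make one more promise or rule out one more house for some agent. The two difficult points of the theorem are both settled by repeating this step.

The first point is that only one nonlurker can obtain a lurked house. We repeat the step until it is about to discard a profile at which a nonlurker ranks the lurked houses on top and gets one. The agent concerned then turns out to be a dictator, and is therefore the only such nonlurker. The second point is that a third trader is never needed. If one were, then we could go on making new promises forever.

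Section~\ref{sec:model} sets up the model, and Section~\ref{sec:separation} isolates what we need from obvious dominance. Section~\ref{sec:houses} defines the mechanisms, verifies their properties, states the theorem, and discusses earlier work. Section~\ref{sec:conclusion} concludes. The appendix proves necessity.

\section{Model and Definitions}\label{sec:model}

\subsection{The Design Problem}

There are finitely many agents and finitely many houses, with at least as many houses as agents. A matching gives each agent a different house. Agent $i$ cares only about her own house, and her preference $R_i$ may be any strict ranking of the houses. We write $x\,R_i\,y$ if $x=y$ or $x$ is ranked above $y$. We write $R_i:x,y$ for a preference that ranks $x$ first and $y$ second, and similarly for longer lists. A \textbf{social choice function} $f$ maps each profile $R$ to a matching, in which $i$ gets $f_i(R)$.

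\subsection{Mechanisms}

A \textbf{mechanism} is a deterministic extensive game form whose outcomes are matchings. Imperfect information and infinite plays are allowed. A \textbf{strategy} of agent $i$ specifies, for each preference, an action at each of her information sets. A mechanism and a strategy profile \textbf{implement} $f$ if the play at each $R$ has outcome $f(R)$.

\subsection{Normative Criteria}

The function $f$ is \textbf{Pareto optimal} if at no $R$ is there a matching that all agents weakly prefer to $f(R)$ and some agent strictly prefers. It is \textbf{strategyproof} if $f_i(R)\,R_i\,f_i(R'_i,R_{-i})$ always holds.

A strategy of $i$ is \textbf{obviously dominant} if the following holds for every $R_i$ and every information set of $i$ that can be reached while she follows the strategy for $R_i$. Among plays through that information set, she weakly prefers the outcome of any play in which she follows the strategy to the outcome of any play in which she takes a different action there. The function $f$ is \textbf{OSP-implementable} if some mechanism implements it in obviously dominant strategies.

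\section{A Separation Principle for Extensive-Form Mechanisms}\label{sec:separation}

The following observation takes the place of a revelation principle. It is a form of the pruning argument of \citet{Li}; see also \citet{AG} and \citet{GL}.

\begin{lemma}\label{lem:sep}
Let $f$ be OSP-implementable and nonconstant on a product set of profiles $\mathcal S=\prod_i\mathcal S_i$. Then for some $i$, the set $\mathcal S_i$ can be partitioned into at least two nonempty classes so that $f_i(R)\,R_i\,f_i(R')$ whenever $R,R'\in\mathcal S$ and $R_i,R'_i$ lie in different classes.
\end{lemma}

\begin{proof}
The plays at the profiles in $\mathcal S$ are not all equal, so they have a longest common history, which is finite and nonterminal. Let $i$ move there, and classify her preferences by the action that they prescribe. The conclusion is an instance of obvious dominance.
\end{proof}

Taking $\mathcal S=\{R_i,R'_i\}\times\{R_{-i}\}$ shows that an OSP-implementable $f$ is strategyproof.

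\section{House Matching}\label{sec:houses}

We restate the definition of \citet{BG}. The mechanism keeps track of the set $O$ of unmatched houses and the set $G\subseteq O$ of those that are not \textbf{lurked}. Some unmatched agents are \textbf{active}, and each active agent is either an \textbf{owner} or a \textbf{lurker}. An active agent $i$ has a set $O_i$ of houses that she may still get and a set $D_i$ of houses that were offered to her. Initially no agent is active, and $G=O$ contains all houses. The choices of the mechanism may depend on everything revealed so far.

\paragraph{Sequential Barter with Lurkers}
While some agent is unmatched, perform an endowment step. This step and all the steps that it triggers form a \textbf{round}.
\begin{itemize}
\item
\textbf{Endowment step.} Select an unmatched agent $i$, who must be active if there are two owners. If she is not active, she becomes an owner with $D_i=\emptyset$ and $O_i\in\{G,O\}$, where $O_i=G$ is required if another owner $j$ has $O_j\ne G$. Select a nonempty $H\subseteq O_i\setminus D_i$ such that
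\begin{enumerate}
\item[(E1)] $H\subseteq G$ or $H=O_i\setminus D_i$, and
\item[(E2)] $H\cap D_j=\emptyset$ for any owner $j\ne i$ with $O_j\ne G$.
\end{enumerate}
Add $H$ to $D_i$ and question $i$.
\item
\textbf{Question step for $i$.} Ask whether her favorite house in $O_i$ lies in $D_i$. If she says yes, she names it, and a matching step follows. If she says no and is an owner, a sorting step follows.
\item
\textbf{Matching step for $i$ and $o$.} Agent $i$ gets $o$, discloses her preference, and ceases to be active. Delete $o$ from $O$, $G$, and every $O_j$. Then go through the agents $j$ who are still active, in any order: if $o\in D_j$, \textbf{release} $j$ by setting $D_j\gets O_j$; in either case, question $j$.
\item
\textbf{Sorting step for $i$.} Let $j$ be the other owner; if there is none, ignore the clauses about $j$. Suppose that
\[
O_i=G\quad\text{and}\quad O_i\setminus D_i=\{o\}\ \text{ for some }o\notin D_j. \tag{S}
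\]
Then $i$ becomes a lurker for $o$, and $o$ is deleted from $G$. The mechanism either keeps $o$ in $O_j$ or deletes it, subject to $O_j\in\{G,O\}$ holding afterwards. If it deletes $o$, it questions $j$.
\end{itemize}
Each round enlarges some $D_i$, so the process ends. The mechanism implements the function that maps each profile to the result of truthful answers.

Call a state \textbf{regular} if it has the following properties.
\begin{enumerate}
\item[(R1)] The lurkers, numbered $1,\ldots,\lambda$ from oldest to youngest, lurk distinct houses $o_1,\ldots,o_\lambda$, which make up $O\setminus G$. They have $O_l=G\cup\{o_l,\ldots,o_\lambda\}$ and $D_l=O_l\setminus\{o_l\}$.
\item[(R2)] There are at most two owners. Each has $\emptyset\ne D_i\subseteq G$ and $O_i\in\{G,O\}$, and at most one has $O_i\ne G$.
\item[(R3)] A preference of an active agent $i$ is consistent with her answers if and only if its favorite house in $O_i$ lies outside $D_i$.
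\item[(R4)] No owner satisfies (S).
\end{enumerate}

\begin{lemma}\label{lem:rounds}
Under truthful answers, every round begins in a regular state, and:
\begin{enumerate}
\item[(a)] Each agent matched in the round weakly prefers her house to every house with which she was ever endowed.
\item[(b)] These agents can be ordered so that each gets her favorite among the houses left by earlier rounds and by her predecessors.
\item[(c)] If an owner is matched in the round, then at most one agent is active at its end.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial state is regular. Consider a round that begins in a regular state. An agent $i$ who is active at its end was not released, so $D_i\subseteq O_i$. Every change of her sets was followed by a question. Since $O_i$ only shrinks and $D_i$ only grows, her last ``no'' implies the earlier ones, and (R3) is preserved. Every event that could make an owner satisfy (S) is likewise followed by a question to her, so (R4) is preserved.

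Sorting steps preserve (R1) and (R2). So does an endowment that is answered by ``no,'' as it has $H\subseteq G$ by (E1). If the round opens with a lurker $l$, she takes $o_l$. This releases precisely the older lurkers, who take the houses that they lurk. These matches do not change the sets of younger lurkers, or of an owner with $O_j=G$. This settles the rounds in which no owner is matched.

Otherwise, let $i$ be the first owner to be matched, $z$ her house, and $j$ the other owner at that moment, if any. With all sets taken just before this match,
\[
\text{either $O_j=G$ and $j$'s favorite in $G$ is outside $D_j$,}\qquad\text{or $z\in G\setminus D_j$.} \tag{$*$}
\]
Indeed, if $j$ exists then nobody has begun to lurk in this round. So $i$ said yes either because a lurked house left $O_i$ or because she was just endowed. In the former case the first alternative holds by (R2) and (R3). In the latter case it holds by (R3) if $O_j=G$; otherwise $z\in H\subseteq O_i=G$, and (E2) gives the second alternative.

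If $z=o_p$, say that lurker $p$ is displaced. No house of $D_p$ is taken before $p$ is questioned: older lurkers take only the houses that they lurk, while the younger lurkers and $j$, whose sets are unchanged, keep saying no. So $p$ takes her favorite in $D_p$. If this house is lurked, then a younger lurker is displaced, and the argument repeats. The chain ends when some $g\in G$ is taken. If $z\in G$, put $g=z$. Every lurker has $g\in D_l$, so those who are not displaced are released and take the houses that they lurk. Agent $j$ cannot take such a house first: by ($*$), either $O_j=G$, or she is never released and can take only houses in $D_j\subseteq G$.

Thus $i$ and the lurkers leave with $g$ and the lurked houses. This gives (c), and (a) for these agents. If $g\in D_j$, then $j$ is released and, by ($*$), gets her favorite in $G$. If $g\notin D_j$, then all of $D_j$ remains available, and $j$ either gets her favorite remaining house or stays as the only active agent, with $O_j$ containing all remaining houses. So (a), (R1), and (R2) hold. For (b), order the lurkers from oldest to youngest, put $i$ after them if $z\in G$ and before them otherwise, and put $j$ last.
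\end{proof}

\begin{lemma}\label{lem:suff}
A function implemented by sequential barter with lurkers is Pareto optimal and OSP-implementable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rounds}(b), each outcome is that of some serial dictatorship, and so is Pareto optimal. Consider the perfect information game in which each agent may give only answers and disclosures that, together with her earlier answers, fit some preference. Every play of this game is the truthful play at some profile. If the truthful answer of $i$ to a question is yes, then it brings her favorite in $O_i$, and no deviation brings a house outside $O_i$. If it is no, then a deviation brings a house in $D_i$, and by Lemma~\ref{lem:rounds}(a) truthfulness always brings one that is at least as good. Her disclosure does not affect her house. So truthfulness is obviously dominant.
\end{proof}

\begin{theorem}[\citealp{BG}, Theorem 7.2 and Lemma E.1]\label{thm:main}
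A social choice function for a house matching problem is Pareto optimal and OSP-implementable if and only if it is implemented by sequential barter with lurkers.
\end{theorem}

Lemma~\ref{lem:suff} is one direction, and Appendix~\ref{app:proof} proves the other. Both hold for every order of questioning in the matching step.

We now relate the proof to earlier work. Lurkers, the chain of displacements above, and the ``terminator'' of Lemma~\ref{lem:terminator} are due to \citet{BG}. The test preferences in Lemma~\ref{lem:tests} also come from their proof, and the last case of Lemma~\ref{lem:next} adapts the idea of their sixth case. Lemma~\ref{lem:settled} is a version, without a game tree, of the clinch-or-pass structure found by them and by \citet{PT23}. What we add is the stopping argument of Lemma~\ref{lem:terminator}, with its supporting Lemma~\ref{lem:nonlurker}, and the direct construction of the mechanism from the rule.

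\citet{Troyan} characterizes the OSP-implementable top trading cycles rules, and \citet{MR} the Pareto optimal OSP-implementable rules that are nonbossy. These results concern subclasses of the rules in Theorem~\ref{thm:main}. \citet{PT24} use lurkers in characterizing random priority. In a recent paper on random assignment, \citet{MNO} analyze lurkers through sets of types and types whose house is already determined, much like our admissible preferences and fixed agents. We have seen only part of their analysis, and do not attempt a detailed comparison with it. No result of any of these papers is assumed here.

\section{Conclusion}\label{sec:conclusion}

The restrictions in sequential barter with lurkers all follow from Pareto optimality, strategyproofness, and the fact that some house is always guaranteed or out of reach. The proof also shows how to implement a given rule: offer an eligible agent houses that the rule already guarantees her, and withdraw a newly lurked house from an owner exactly when the rule can no longer give it to her.

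\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Fix a Pareto optimal and OSP-implementable, hence strategyproof, function $f$.

\subsection{Preliminary Analysis}

Suppose that some agents, but not all, have disclosed their preferences and been matched, and let $O$ be the set of remaining houses. Until Section~\ref{app:construction}, ``agent'' means ``unmatched agent.''

\begin{definition}
Give each agent $m$ sets $D_m\subsetneq O_m\subseteq O$. The houses in $A_m:=O_m\setminus D_m$ are \textbf{open} for her. Her \textbf{target} is her favorite house in $O_m$, and her preference is \textbf{admissible} if its target is open. An admissible profile consists of admissible preferences and the disclosed ones. The sets form a \textbf{position} if, at every admissible profile, $f$ respects the matches already made and gives each $m$ a house in $O_m$ that she weakly prefers to every house in $D_m$. In a position:
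\begin{enumerate}
\item A house is \textbf{possible} for $m$ if she gets it at some admissible profile.
\item A house $x\in O$ is \textbf{secure} for $m$ if $f_m(R)\,R_m\,x$ at every admissible $R$.
\item An open house of $m$ is \textbf{settled} if it is secure or impossible for her.
\item Agent $m$ is \textbf{fixed} at an admissible $R$ if she gets the same house at all admissible profiles in which her preference is $R_m$.
\end{enumerate}
\end{definition}

The houses in $D_m$ are secure for $m$. A preference $R_m:x,y$ is admissible if $x$ is open, and also if $x\notin D_m$ and $y$ is open. By strategyproofness, whether an agent gets her target at an admissible profile depends only on that target and on the preferences of the others.

\begin{lemma}\label{lem:settled}
In every position, some agent has a settled open house.
\end{lemma}

\begin{proof}
Suppose not. By strategyproofness, every admissible preference then yields its target against some, but not all, admissible preferences of the others. So $f$ is nonconstant on the admissible profiles. Take $i$ and the classes from Lemma~\ref{lem:sep}. Two preferences with the same target lie in the same class, since one sometimes misses the target and the other sometimes yields it. So there are open houses $x\ne y$ such that $R_i:x,y$ and $R'_i:y,x$ lie in different classes. As $R'_i$ sometimes yields $y$, the preference $R_i$ always yields $x$ or $y$. It does not always yield $x$, so it sometimes yields $y$. But then $R'_i$ always yields $y$, a contradiction.
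\end{proof}

To \textbf{close} a settled open house of $m$ is to add it to $D_m$ if it is secure, and to delete it from $O_m$ if it is impossible. This \textbf{drops} the admissible profiles at which $m$'s favorite in the new $O_m$ lies in the new $D_m$. In the position before the closing, $m$ is fixed at each such profile and gets that favorite, since it is secure and nothing better is possible. Unless all profiles are dropped, closing yields a position, whose admissible profiles are those not dropped.

Say that $m$ \textbf{splits} a pair of houses if one lies in $A_m$ and the other in $D_m$.

\begin{lemma}\label{lem:tests}
The following hold in every position.
\begin{enumerate}
\item[(a)] If $x\in A_m$ is impossible for $m$, then $A_j=\{x\}$ for some $j\ne m$.
\item[(b)] If two agents split $\{x,y\}$, then $x$ is not a secure open house of a third agent.
\item[(c)] Let $R$ be admissible and $d\in D_j$. If $j$ gets $d$ at no admissible $(R'_j,R_{-j})$, then she gets her target at $R$. This applies, in particular, if another agent is fixed at $R$ and gets $d$.
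\item[(d)] If every house in $A_j$ is secure for $i\ne j$, then so is every house in $A_i\cap D_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there is an admissible profile at which $m$ ranks $x$ first and all other agents rank it last. Pareto optimality then gives $x$ to $m$.

(b) Let each of the two rank her open house of the pair first and the other one second. They then get $x$ and $y$, even if the third agent's target is $x$.

(c) Let $x$ be her target. With $R'_j:x,d$ she gets $x$ or $d$, and therefore $x$. By strategyproofness she gets $x$ at $R$.

(d) Let $x\in A_i\cap D_j$, let $R$ be admissible, and let $y$ be the target of $j$. Change the two preferences to $R'_i:x,y$ and $R'_j:y,x$. The two agents get $x$ and $y$, and by Pareto optimality $j$ gets $y$. She still gets $y$ when she returns to $R_j$, so $i$ gets $x$ at $(R'_i,R_{-i})$. Strategyproofness gives $f_i(R)\,R_i\,x$.
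\end{proof}

\subsection{Lurkers}

From now on, each position comes with a set $G$ and lurkers $1,\ldots,\lambda$ whose sets are as in (R1). All other agents are \textbf{nonlurkers}. Closing a house of a nonlurker changes neither $G$ nor the list of lurkers. The position is \textbf{contested} if $\lambda=0$ or $o_1$ is not secure for lurker $1$. Note that if lurker $1$ does not get $o_1$, then by Pareto optimality somebody does, and by (R1) this is a nonlurker.

\begin{lemma}\label{lem:cascade}
If a nonlurker $m$ is fixed at $R$, then no other nonlurker gets a lurked house at $R$.
\end{lemma}

\begin{proof}
We show by induction on $l=0,\ldots,\lambda$ that, among admissible profiles, the preferences $R_m,R_1,\ldots,R_l$ determine the houses of these agents, and that these houses are $o_1,\ldots,o_l$ and one further house. For $l=0$ this is the hypothesis. Assume it for $l-1$, and let $z\in O_l$ be the further house. If $z\in D_l$, then $l$ gets $o_l$ by Lemma~\ref{lem:tests}(c). If $z=o_l$, then $l$ gets her favorite in $D_l$.
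\end{proof}

\begin{lemma}\label{lem:nonlurker}
In a contested position, some nonlurker has a settled open house.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:settled}, we may assume that $o_l$ is settled for a lurker $l$. She is then fixed at every admissible profile. If $l>1$, her house lies in $D_1$, and Lemma~\ref{lem:tests}(c) makes $o_1$ secure for $1$. So $l=1$, the house $a:=o_1$ is impossible for her, and she always gets her favorite in $D_1$.

Suppose that a nonlurker $j$ gets $a$ at an admissible profile at which $1$ gets $x$. Then $a\in A_j$. For if $a\in D_j$, take $y\in A_j$; with $R_1:a,y$ and $R_j:y,a$, agent $1$ gets $y$ and $j$ gets $a$, and both gain by a swap. Also $x\in D_j$. For otherwise $j$ could switch to $R_j:x,a$, by strategyproofness she would still get $a$, and again both would gain by a swap.

Now suppose that $a$ is possible for two nonlurkers $j$ and $k$. Their sets $D_j,D_k$ are nonempty. They are disjoint, as $1$, $j$, and $k$ cannot all get $a$ or $x$ when all three rank $a,x$ on top. Take $x\in D_j$ and $y\in D_k$, and consider the admissible preferences
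\[
R_1:a,x,\qquad R_j:y,a,x,\qquad R_k:x,a,y.
\]
Agent $1$ gets $x$, so $j$ and $k$ get $a$ and $y$. If $j$ gets $a$, then $j$ and $k$ gain by a swap. If $k$ gets $a$, then $k$ and $1$ do. Hence $a$ always goes to the same nonlurker, for whom it is open and secure.
\end{proof}

\begin{lemma}\label{lem:terminator}
Consider a contested position with $\lambda\ge1$ in which $D_m\subseteq G$ for all nonlurkers $m$. There is a nonlurker $t$, the \textbf{terminator}, such that:
\begin{enumerate}
\item[(a)] Each lurked house is possible for $t$ and for no other nonlurker.
\item[(b)] If some lurked house is secure for $t$, then every house in $O_t$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A \textbf{raid} by a nonlurker $m$ is an admissible profile with $R_m:o_1,\ldots,o_\lambda$ at which $m$ gets a lurked house. If $m$ gets $o_l$ at an admissible profile, then such a preference is admissible for her, and switching to it yields a raid in which she gets one of $o_1,\ldots,o_l$. As the position is contested, some raider gets $o_1$.

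Close settled open houses of nonlurkers, one at a time. As long as no raid has been dropped, we have a contested position, and Lemma~\ref{lem:nonlurker} supplies another house to close. The sets $A_m$ cannot shrink forever, so we reach a position in which the next closing, for a nonlurker $t$, would drop a raid $R$. Work in this position, and let $O'_t$ be what $O_t$ would become.

Agent $t$ is fixed at $R$, so by Lemma~\ref{lem:cascade} she is the raider. Her house $o_l$ at $R$ is secure for her and is her favorite in $O'_t$. Hence $O'_t\subseteq O_l$, and Lemma~\ref{lem:tests}(d), with $j=l$, shows that all of $O'_t$ is secure for her. So she always gets her favorite in $O'_t$. In particular, she is fixed at every raid. By Lemma~\ref{lem:cascade}, every raid is by $t$ and gives her $o_l$. Since some raider gets $o_1$, we conclude that
\[
\text{every raid is by $t$ and gives her $o_1$.}
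\]

Return to the original position. We have shown that no other nonlurker can get a lurked house. To see that $t$ can get $o_p$ for $p>1$, take a raid and change $1$'s preference to $R_1:o_1,o_p$. Agent $1$ still misses $o_1$, so $t$ gets it. Now change $t$'s preference to $R_t:o_p,o_1$. By strategyproofness she gets $o_p$ or $o_1$. In the latter case $1$ gets $o_p$, and both gain by a swap. This proves (a).

If a lurked house is secure for $t$, then every admissible profile with $R_t:o_1,\ldots,o_\lambda$ is a raid and gives her $o_1$. By strategyproofness $o_1$ is secure for her, and Lemma~\ref{lem:tests}(d), with $j=1$, proves (b).
\end{proof}

\subsection{Owners}

Call a nonlurker $m$ an owner if $D_m\ne\emptyset$. A contested position is \textbf{standard} if:
\begin{itemize}
\item every nonlurker has $D_m\subseteq G$;
\item the terminator has $O_t=O$, and every other nonlurker has $O_m=G$; and
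\item if an owner has only one open house, then it is not open for another owner.
\end{itemize}
When $\lambda=0$, all statements about the terminator are void. We will use the following remark.
\begin{quote}
($\dagger$) If closing a nonlurker's secure house $x\in G$ in a standard position yields a position, then the latter is contested and has the same terminator.
\end{quote}
Indeed, $x\in D_1$, so by Lemma~\ref{lem:tests}(c) lurker $1$ gets $o_1$ at every dropped profile.

\begin{lemma}\label{lem:next}
The following hold in a standard position.
\begin{enumerate}
\item[(a)] Some nonlurker $m$ has a secure open house, and she has one in $G$ unless $D_m=G$.
\item[(b)] No house in $D_t$ is a secure open house of another nonlurker.
\item[(c)] If there are exactly two owners, then one of them has a secure open house.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every open house $x$ of an owner $i$ is possible for her. If $x$ is lurked, this is Lemma~\ref{lem:terminator}(a). If $x\in G$, it follows from Lemma~\ref{lem:tests}(a), since no $j\ne i$ has $A_j=\{x\}$: a lurker's open house is outside $G$, owners are excluded by assumption, and everyone else has $A_j\supseteq D_i\cup\{x\}$. Now close all impossible open houses of the nonlurkers with $D_m=\emptyset$. This drops no profile, and the house then supplied by Lemma~\ref{lem:nonlurker} must be secure. If it is lurked, apply Lemma~\ref{lem:terminator}(b).

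(b) For $x\in D_t$, both $t$ and lurker $1$ split $\{x,o_1\}$. Apply Lemma~\ref{lem:tests}(b).

(c) Suppose that neither of the owners $i,j$ has a secure open house. By (a), a third nonlurker $k$ has a secure open house $o\in G$. By Lemma~\ref{lem:tests}(b), no pair $\{o,y\}$ is split by both $i$ and $j$. Up to symmetry there are three cases.

\medskip
\emph{Case 1: $o\in D_i\cap D_j$.} By (b), $O_i=O_j=G$. No house is open for both owners, so $A_j\subseteq D_i$ and $A_i\subseteq D_j$. By Lemma~\ref{lem:tests}(d), all of $A_i$ is secure for $i$, a contradiction.

\medskip
In each remaining case, we close $o$ for $k$ and obtain a property that leaves every nonlurker at least two open houses in $G$. By ($\dagger$) the position is then standard, so by (a) some nonlurker $m$ has a secure open house $x\in G$. We show that closing $x$ preserves the property. Houses could then be closed forever, a contradiction.

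\medskip
\emph{Case 2: $o\notin D_i\cup D_j$.} Here $D_i\cap D_j=\emptyset$. The property is that \emph{there are at least three owners, and their sets $D$ are pairwise disjoint}. If $x\in D_p$ for an owner $p$, take an owner $q\notin\{m,p\}$ and $y\in D_q$. Both $p$ and $q$ split $\{x,y\}$, contrary to Lemma~\ref{lem:tests}(b). So closing $x$ preserves disjointness.

\medskip
\emph{Case 3: $o\in D_i\setminus D_j$.} Here $D_j\subseteq D_i$, and $O_i=G$ by (b). So $A_i\subseteq A_j$, and $|A_i|\ge2$ because the position is standard. The property is that \emph{there are at least three owners, their sets $D$ all lie in the unchanged set $D_i$, and $i$ has no secure open house}.

Closing another agent's secure house that lies in $D_i$ drops only profiles at which $i$ gets her target, by Lemma~\ref{lem:tests}(c). It therefore makes no open house secure for $i$. Thus the property holds once $o$ is closed, and it suffices to show that $x\in D_i$. We have $m\ne i$. Take an owner $q\notin\{m,i\}$ and $y\in D_q$. If $x\notin D_i$, then both $i$ and $q$ split $\{x,y\}$, contrary to Lemma~\ref{lem:tests}(b).
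\end{proof}

\subsection{Constructing the Mechanism}\label{app:construction}

We make the choices in sequential barter with lurkers so as to maintain two invariants, both of which hold initially.
\begin{enumerate}
\item[(I)] At every profile consistent with the answers and disclosures so far, $f$ respects the matches already made and gives each active $i$ a house in $O_i$ that she weakly prefers to every house in $D_i$.
\item[(T)] At the start of a round, $o_1$ is possible for any owner $j$ with $O_j\ne G$.
\end{enumerate}
Here we view the state at the start of a round as a position, giving inactive unmatched agents $D_m=\emptyset$ and $O_m=O$. This is justified by (I) and Lemma~\ref{lem:rounds}: by (R3), the consistent profiles are exactly the admissible ones. When all agents have been matched, (I) says that the mechanism implements $f$.

\paragraph{Question and matching steps.}
These preserve (I) in any order. If $i$ says yes and names $o$, then by (I) she gets $o$ under $f$, so $o$ may be deleted from the other sets $O_j$. Suppose that $j$ is released because $o\in D_j$. Take a consistent profile, and let $x$ be her favorite in the current $O_j$. We must show that $f$ gives her $x$. If $x\in D_j$ before the release, this follows from (I). Otherwise $R'_j:x,o$ is consistent with her answers. With it she gets $x$ by (I), so she gets $x$ at the given profile by strategyproofness.

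\paragraph{Endowment steps.}
If the position is not contested, endow lurker $1$ with her secure house $o_1$. This is allowed and preserves (I), and she takes $o_1$. By (T) every owner has $O_j=G$, so the sets of the other active agents do not change. By (R3) and (R4) nothing else happens in the round, and (T) holds at its end.

If the position is contested, then (T) and Lemma~\ref{lem:terminator} show that an owner has $O_j\ne G$ exactly when she is the terminator. By the same lemma we may set $O_m=G$ for all inactive agents other than the terminator. By (R2) and (R4), the position is now standard. Lemma~\ref{lem:next} gives a nonlurker $i$ with a secure open house $x$, and $i$ can be taken to be an owner if there are two owners. Select $i$. If she is inactive, she enters with the set $O_i$ just specified; this is allowed because only the terminator has a set other than $G$.

If $x\in G$, let $H=\{x\}$, which satisfies (E2) by Lemma~\ref{lem:next}(b). If $x$ is lurked, then $i=t$, so (E2) is vacuous, and we let $H=O_i\setminus D_i$, all of which is secure by Lemma~\ref{lem:terminator}(b). In both cases (E1) holds and (I) is preserved.

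If $i$ says yes, then at most one owner is left, so no later sorting step of the round involves a choice. By Lemma~\ref{lem:rounds}(c), any owner at the end of the round has $O_j=G=O$, so (T) holds. If $i$ says no, then we have closed $x\in G$. By ($\dagger$) the position is still contested and has the same terminator. Unless $i$ now becomes a lurker, the round ends and (T) holds.

\paragraph{Sorting steps.}
Suppose, finally, that $i$ says no and becomes a lurker for $o$. If there is no other owner, then the round ends and (T) is vacuous. Otherwise let $j$ be the other owner, and delete $o$ from $O_j$ exactly when it is impossible for her. This preserves (I), and we check that it is allowed.

If $i$ is the only lurker, then both options are allowed. If there are older lurkers, apply Lemma~\ref{lem:terminator} to the position with $i$ added as the youngest lurker. Its terminator is still $t$, the nonlurker who can get $o_1$. If $j=t$, then $o$ is possible for her, and she keeps $O_j=O$. If $j\ne t$, then $o$ is impossible for her, and $O_j$ changes from the old $G$ to the new $G$.

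If $o$ is kept, then the round ends and $o_1$ is possible for $j$, so (T) holds. If $o$ is deleted, then $j$ is the only owner and has $O_j=G$. No later sorting step of the round involves a choice, and (T) is vacuous at its end.

\medskip
Both invariants are therefore maintained until all agents are matched, and the mechanism implements $f$. Together with Lemma~\ref{lem:suff}, this proves Theorem~\ref{thm:main}. \qed

\end{document}
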